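\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ag}{{\mathcal A}_g}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

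\title[Smooth theta divisors over $\Q$]{Abelian varieties over $\Q$ with smooth theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Theta divisors, Andreotti--Mayer locus, rational points, hyperelliptic curves, Galois representations}
\subjclass[2020]{Primary 11G10, Secondary 14K25, 14K10, 11G30}

\begin{abstract}
We construct, in every dimension $g\geq 2$, explicit principally polarised abelian varieties over $\Q$ whose theta divisor is smooth. They can be chosen to have geometric endomorphism ring $\Z$ and surjective mod~$\ell$ Galois representation for all large $\ell$. For $g\geq 7$ the Bombieri--Lang conjecture predicts that the rational points of the moduli space $\Ag$ lie in a proper closed subset. Our result shows that they do not all lie in the Andreotti--Mayer divisor.

The varieties are isogenous to the Jacobians of the hyperelliptic curves $w^2-F(x)w+\gamma^{g+1}=0$, where $F\in\Z[x]$ is monic of degree $g+1$ and $\gamma$ is a non-zero integer. The theta divisor is smooth as soon as some prime divides $\gamma$ but not the discriminant of $F$. The proof rests on a computation of the period lattice at that prime.
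\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Andreotti and Mayer \cite{AM}, the theta divisor of a general principally polarised abelian variety is smooth. The exceptions form a divisor $N_0$ in the moduli space $\Ag$. One can ask whether the general behaviour ever occurs over $\Q$. The obstacle is that the usual sources of abelian varieties over $\Q$ all lie in $N_0$: products for $g\geq 2$, Jacobians for $g\geq 4$ and Prym varieties for $g\geq 6$ (see \cite{CM} for a survey).

For $g\leq 5$ the answer is positive, since $\Ag$ is unirational over $\Q$ by Loughran and Sankaran \cite{LS}. For $g\geq 7$ no such argument is possible. Here $\Ag$ is of general type \cite{Tai}, \cite{Freitag}, \cite{MumK}, so the Bombieri--Lang conjecture predicts that $\Ag(\Q)$ lies in a proper closed subset. The divisor $N_0$ is the first candidate for this subset. It contains all the families above, and Mumford \cite{MumK} proves that $\Ag$ is of general type by writing the canonical class as a positive combination of $N_0$ and the Hodge class. General methods for avoiding a subvariety of $\Ag$, such as that of Masser and Zannier \cite{MZ}, produce points over number fields whose degree is bounded only in terms of $g$. For $g\geq 6$ we know of no earlier proof, constructive or not, that there is a smooth theta divisor over $\Q$.

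In this article we settle the question in all dimensions.

\begin{thm}\label{main}
For every $g\geq 2$ there are infinitely many principally polarised abelian varieties $A/\Q$ of dimension $g$, pairwise non-isogenous over $\Qb$, such that
\begin{enumerate}
\item the theta divisor of $A$ is smooth,
\item $\End(A_{\Qb})=\Z$, and
\item $\Gal(\Q(A[\ell])/\Q)\cong\GSp_{2g}(\F_\ell)$ for all but finitely many primes $\ell$.
\end{enumerate}
\end{thm}

\noindent
Theorem~\ref{congruence} describes these varieties by congruences, and Section~\ref{section_example} contains an example with $g=7$.

The construction works over any field $K$. Put $d=g+1$. To a polynomial $F\in K[x]$ of degree $d$ with leading coefficient $a$, and an element $\gamma\in K^\times$, we attach the curve
\begin{equation}\label{curve}
C:\quad w^2-F(x)\,w+a^2\gamma^{d}=0 .
\end{equation}
When $C$ is smooth, we define a principally polarised abelian variety $A(F,\gamma)$ over $K$ and isogenies of degree $d$
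$$\Jac(C)\longleftarrow B\longrightarrow A(F,\gamma).$$
Smoothness of its theta divisor can then be forced by a condition at a single place.

\begin{thm}\label{smooth}
Let $v$ be a non-archimedean real valuation on $K$. Suppose that $v(\gamma)>0$, that $F$ has $v$-integral coefficients, and that the reduction of $F$ is separable of degree $d$. Then $C$ is smooth and $A(F,\gamma)$ has a smooth theta divisor.
\end{thm}

For instance, $A(x^{g+1}+x+1,\,2)$ is an abelian variety over $\Q$ with smooth theta divisor for every $g\geq 2$. Applying the theorem over function fields gives the following.

\begin{cor}\label{families}
Let $g\geq 2$.
\begin{enumerate}[(i)]
\item Over every field, with the possible exception of finitely many finite fields, there is a principally polarised abelian variety of dimension $g$ with smooth theta divisor.
\item $\Ag$ has a $g$-dimensional subvariety that is unirational over $\Q$ and is not contained in $N_0$. In particular, $N_0$ does not contain all the rational curves of $\Ag$.
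\end{enumerate}
\end{cor}

The theta divisor of a hyperelliptic Jacobian is very singular, so everything depends on the isogeny. Over $\Qb$ a suitable one exists because Hecke orbits are dense; the point is to find one that is defined over the ground field. Our new ingredient is an isogeny, built from a rational torsion point, which changes the $v$-adic period lattice from the root lattice $\mathsf A_g$ to its dual $\mathsf A_g^*$. The Delaunay cells of $\mathsf A_g^*$ are unimodular simplices, and this makes the theta function non-singular along its zero locus.

The other ingredients are known. The curves \eqref{curve} are the spectral curves of the periodic Toda lattice, where their torsion point plays a central role (see e.g.\ \cite{AvM}). The relation between degenerate theta divisors and Delaunay decompositions comes from Mumford's construction \cite{MumD}, \cite{AN}, and the Delaunay cells of $\mathsf A_g^*$ go back to Voronoi. For (2) and (3) we prescribe inertia groups by congruences at auxiliary primes, using Eisenstein factors and a single node, in the manner of Anni and Dokchitser \cite{AD}, and we apply a theorem of Hall \cite{Hall}.

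We do not decide whether $\Ag(\Q)$ is Zariski dense for any $g\geq 6$. Our examples are isogenous to hyperelliptic Jacobians, and their mod~$\ell$ representations are not surjective for $\ell\mid g+1$ (Remark~\ref{exceptional}).

\medskip
The article is arranged as follows.

In Section~\ref{section_isogeny} we construct $A(F,\gamma)$. This is where we use the shape of the constant term in \eqref{curve}.

In Section~\ref{section_lattice} we recall non-archimedean uniformisation and find the period lattices of $\Jac(C)$ and $A(F,\gamma)$.

In Section~\ref{section_smooth} we pass from the lattice to the theta divisor, and prove Theorem~\ref{smooth} and Corollary~\ref{families}.

In Section~\ref{section_end} we give a criterion, in terms of inertia groups, for a hyperelliptic Jacobian to have no extra endomorphisms.

In Section~\ref{section_congruence} we turn the local conditions into congruences and prove Theorem~\ref{main}. Section~\ref{section_example} contains the example.

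\subsection{Notation}
Throughout, $g\geq 2$ and $d=g+1$. We write:
\begin{itemize}
\item $\Kb$ for an algebraic closure of a field $K$;
\item $X^\vee$ for the dual of an abelian variety $X$, and $\phi^\vee$ for the dual of a homomorphism $\phi$;
\item $\lambda_X:X\to X^\vee$ for a given polarisation, and $\phi^*\lambda_X=\phi^\vee\lambda_X\phi$ for its pull-back;
\item $e_1,\dots,e_d$ for the standard basis of $\Z^d$;
\item $\one_S=\sum_{i\in S}e_i$ for $S\subseteq\{1,\dots,d\}$, and $\one=e_1+\dots+e_d$.
\end{itemize}

\begin{dfn}
A \emph{theta divisor} of a principally polarised abelian variety $X/K$ is an effective divisor on $X_{\Kb}$ that induces the polarisation. Any two are translates of each other. We say that $X$ has a \emph{smooth theta divisor} if they are smooth over $\Kb$.
\end{dfn}

This property is insensitive to field extensions. It is also open in families, since \'etale locally on the base the theta divisors form a proper flat family.

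\section{The isogeny}\label{section_isogeny}

In this section $K$ is any field, $F\in K[x]$ has degree $d$ and leading coefficient $a$, and $\gamma\in K^\times$. We will prove the following.

\begin{thm}\label{construction}
Suppose that the curve $C$ in \eqref{curve} is smooth, and let $J=\Jac(C)$. Then the difference of the two points at infinity of $C$ is a point $P\in J(K)$ of order $d$. Moreover, there are isogenies over $K$
$$J\overset{\phi}{\longleftarrow}B\overset{\psi}{\longrightarrow}A$$
with the following properties.
\begin{enumerate}[(i)]
\item Over $\Kb$, and after identifying $J$ with $J^\vee$, the isogeny $\phi$ is the dual of $J\to J/\langle P\rangle$.
\item The kernel of $\psi$ is generated by a point $Q\in B(K)$ of order $d$ with $\phi(Q)=P$.
\item $A$ has a principal polarisation $\lambda_A$ over $K$ with $\psi^*\lambda_A=\phi^*\lambda_J$.
\end{enumerate}
\end{thm}

\subsection{The torsion point}
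We complete $C$ with the chart $t=1/x$, $u=w/x^d$, whose equation is
$$u^2-t^dF(1/t)\,u+a^2\gamma^dt^{2d}=0 .$$
The result is a double cover of $\mathbb P^1$ of arithmetic genus $g$, which we assume to be smooth for the rest of this section. There are two points with $t=0$, namely $\infty_+$ with $u=a$ and $\infty_-$ with $u=0$. At both of them $t$ is a uniformiser, and
\begin{equation}\label{expansion}
w=a\,t^{-d}(1+O(t))\ \text{ at }\infty_+,\qquad w=a\gamma^d\,t^{d}(1+O(t))\ \text{ at }\infty_- .
\end{equation}
Let $C^\circ=C\setminus\{\infty_+,\infty_-\}$ and $P=[\infty_+-\infty_-]\in J(K)$.

\begin{lem}\label{order}
We have $\dv(w)=d(\infty_--\infty_+)$, and $P$ has order exactly $d$.
\end{lem}

\begin{proof}
Since $w(F-w)=a^2\gamma^d$, the function $w$ is a unit on $C^\circ$, and its divisor can be read off from \eqref{expansion}. On a hyperelliptic curve of genus $g$, every function of degree at most $g$ is a rational function of $x$. Such a function has the same order at $\infty_+$ and $\infty_-$, so $kP\neq 0$ for $0<k\leq g$.
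\end{proof}

\subsection{Lifting the torsion point}
Let $G$ be the generalised Jacobian of $C$ with modulus $\infty_++\infty_-$ (see \cite[Chapter~V]{Serre}). The group $G(\Kb)$ consists of the divisors of degree $0$ on $C^\circ$, modulo the divisors of functions that take the same finite non-zero value at $\infty_+$ and $\infty_-$. There is an exact sequence
$$1\longrightarrow\Gm\longrightarrow G\longrightarrow J\longrightarrow 0 .$$
If a function $h$ has no zero or pole at $\infty_\pm$, then the class of $\dv(h)$ is the element $h(\infty_-)/h(\infty_+)$ of $\Gm$.

By the universal property of $G$, the morphism $w:C^\circ\to\Gm$ induces a character defined over $K$,
$$\omega:G\to\Gm,\qquad \omega\Big(\sum n_iR_i\Big)=\prod w(R_i)^{n_i}.$$
Let $B$ be the scheme-theoretic kernel of $\omega$, and let $\phi:B\to J$ be the projection.

\begin{lem}\label{dual}
$B$ is an abelian variety, and over $\Kb$ the map $\phi$ is the dual of $J\to J/\langle P\rangle$.
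\end{lem}

\begin{proof}
We may assume that $K=\Kb$. For $h$ as above, Weil reciprocity gives
$$\omega(\dv h)=h(\dv w)=\big(h(\infty_-)/h(\infty_+)\big)^d .$$
So $\omega$ restricts to the $d$-th power map on $\Gm$. Hence $B$ is an extension of $J$ by $\mu_d$, and its push-out along $\mu_d\subset\Gm$ is $G$.

The class of $G$ in $\Ext(J,\Gm)=\Pic^0(J)$ is $\pm\lambda_J(P)$. Indeed, fix $R_0\in C^\circ$ and pull the $\Gm$-torsor $G$ back along $C\to J$, $R\mapsto[R-R_0]$. The resulting line bundle on $C$ has the section $s(R)=R-R_0\in G$ over $C^\circ$. Its $d$-th power is trivialised by $\omega$, which sends $s^{\otimes d}$ to $w/w(R_0)$. Thus $\dv(s)=\infty_--\infty_+$, and the claim follows because the restriction map $\Pic^0(J)\to\Pic^0(C)$ is $\pm\lambda_J^{-1}$.

The dual of $J\to J/\langle P\rangle$ is also an extension of $J$ by $\mu_d$ whose push-out has class $\pm\lambda_J(P)$ (see \cite[\S15]{MumAV}). As $\Hom(J,\Gm)=0$, the map $\Ext(J,\mu_d)\to\Ext(J,\Gm)$ is injective. The two extensions therefore agree up to inversion on $\mu_d$.
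\end{proof}

The obstruction to lifting $P$ to $B(K)$ is the Tate pairing of $P$ with itself. The constant term of \eqref{curve} has been chosen to make it vanish.

\begin{lem}\label{lift}
Let
$$h=\frac{w+a\gamma x^{d-2}}{a\,x^{d-1}},\qquad D=\infty_+-\infty_-+\dv(h).$$
Then $D$ is supported on $C^\circ$. Its class $Q\in G(K)$ lies in $B(K)$, has order $d$, and satisfies $\phi(Q)=P$.
\end{lem}

\begin{proof}
By \eqref{expansion},
$$h=t^{-1}(1+O(t))\ \text{ at }\infty_+,\qquad h=\gamma\,t\,(1+O(t))\ \text{ at }\infty_- .$$
So $D$ is supported on $C^\circ$, and clearly $Q$ maps to $P$. By Weil reciprocity the tame symbols
$$(w,h)_R=(-1)^{\ord_R w\,\ord_R h}\,\big(w^{\ord_R h}/h^{\ord_R w}\big)(R)$$
have product $1$ over all $R\in C(\Kb)$. The points of $C^\circ$ contribute $\omega(Q)$. The symbol at $\infty_+$ is $(-1)^da^{-1}$, and the symbol at $\infty_-$ is $(-1)^da\gamma^d/\gamma^d=(-1)^da$. Therefore $\omega(Q)=1$.

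Finally, $dD=\dv(h^d/w)$, and $h^d/w$ takes the value $a^{-1}$ at both $\infty_+$ and $\infty_-$. Hence $dQ=0$. As $P$ has order $d$, so does $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{construction}]
Let $\psi:B\to A=B/\langle Q\rangle$ be the quotient map. By Lemmas~\ref{order}, \ref{dual} and~\ref{lift}, only (iii) remains.

The polarisation $\lambda_B=\phi^*\lambda_J$ has degree $d^2$, and $\lambda_B(Q)=\phi^\vee\lambda_J(P)=0$ by (i). The commutator pairing on $\ker\lambda_B$ is alternating, so it is trivial on the cyclic group $\langle Q\rangle$. By \cite[\S23, Theorem~2]{MumAV}, a line bundle on $B_{\Kb}$ inducing $\lambda_B$ descends to $A_{\Kb}$. This gives a polarisation $\lambda_A$ with $\psi^*\lambda_A=\lambda_B$, and it is principal because $\deg\psi=d$. The equation $\psi^*\lambda_A=\lambda_B$ determines $\lambda_A$, which is therefore defined over $K$.
\end{proof}

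\begin{dfn}
We write $A(F,\gamma)$ for the abelian variety $B/\langle Q\rangle$ with the principal polarisation $\lambda_A$.
\end{dfn}

\section{Period lattices}\label{section_lattice}

In this section $\Omega$ is an algebraically closed field, complete for a non-trivial non-archimedean valuation $v:\Omega^\times\to\R$. Our aim is the following theorem; the period lattice is defined in \S\ref{uniformisation}.

\begin{thm}\label{lattice}
Suppose that $F\in\Omega[x]$ and $\gamma\in\Omega^\times$ satisfy the hypotheses of Theorem~\ref{smooth}. Then $C$ is smooth, $A(F,\gamma)$ has totally toric reduction, and its period lattice is isometric to $\Z^d/\Z\one$ with the inner product
\begin{equation}\label{form}
\langle m,n\rangle=v(\gamma)\sum_{i<j}(m_i-m_j)(n_i-n_j).
\end{equation}
\end{thm}

Up to scaling this is the lattice $\mathsf A_g^*$.

\subsection{Uniformisation}\label{uniformisation}
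For a torus $T/\Omega$ with character group $M$, define
$$\trop:T(\Omega)\to\Hom(M,\R),\qquad z\mapsto\big(\chi\mapsto v(\chi(z))\big).$$
A \emph{lattice} in $T$ is a subgroup of $T(\Omega)$ that $\trop$ maps isomorphically onto a full lattice of $\Hom(M,\R)$. We will use two standard results.

\begin{thm}[{\cite{MumD}, \cite{BL}; see also \cite[Chapter~6]{FvdP}}]\label{mumford}
Let $X/\Omega$ be an abelian variety with totally toric reduction. Then $X^{\mathrm{an}}=T/\Lambda$ for a torus $T$, with character group $M$ say, and a lattice $\Lambda$ in $T$.
\begin{enumerate}[(i)]
\item A homomorphism between two such varieties lifts uniquely to a homomorphism of their tori.
\item The dual variety is $\Hom(\Lambda,\Gm)/M$, functorially in $X$.
\item A polarisation induces an injection $\Lambda\to M$, $m\mapsto\chi_m$, such that $\chi_m(n)=\chi_n(m)$ and the form $\langle m,n\rangle=v(\chi_m(n))$ is positive definite. It is bijective if the polarisation is principal.
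\item If the polarisation is principal, there are $c_m\in\Omega^\times$ with $c_m^2=\chi_m(m)$ such that the divisor of the analytic function $\theta=\sum_{m\in\Lambda}c_m\chi_m$ on $T$ is the pull-back of a theta divisor of $X$.
\end{enumerate}
\end{thm}

We write $V(X)=\Hom(M,\R)$ and call $L(X)=\trop(\Lambda)\subset V(X)$ the \emph{period lattice} of $X$. There is an induced homomorphism $\trop:X(\Omega)\to V(X)/L(X)$. A polarisation makes $V(X)$ into a Euclidean space, by (iii).

\begin{thm}[\cite{MD}, \cite{BR}]\label{graph}
Let $C/\Omega$ be a smooth projective curve with a semistable model whose special fibre has only rational components. Let $\Gamma$ be the dual graph, where a node with local equation $ww'=c$ gives an edge of length $v(c)$. Give the space of real $1$-chains on $\Gamma$ the inner product in which distinct edges are orthogonal and the square of an edge is its length.

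Then $J=\Jac(C)$ has totally toric reduction, and there is an isometry $V(J)\cong H_1(\Gamma,\R)$ taking $L(J)$ to $H_1(\Gamma,\Z)$. If $R,R'\in C(\Omega)$ reduce to smooth points, then $\trop[R-R']$ is, up to sign, the orthogonal projection to $H_1(\Gamma,\R)$ of a path joining the corresponding vertices.
\end{thm}

\begin{lem}\label{isogeny}
Let $\pi:X_1\to X_2$ be an isogeny of abelian varieties over $\Omega$ with totally toric reduction.
\begin{enumerate}[(i)]
\item $\pi$ identifies $V(X_1)$ with $V(X_2)$, compatibly with $\trop$. This identification is an isometry if $\lambda_{X_1}=\pi^*\lambda_{X_2}$.
\item $L(X_1)\subseteq L(X_2)$ and $L(X_2)/L(X_1)=\trop\big((\ker\pi)(\Omega)\big)$.
\item If $\ker\pi$ is \'etale and $\trop$ is injective on it, then $\pi^\vee$ induces an isomorphism $L(X_2^\vee)\to L(X_1^\vee)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X_i^{\mathrm{an}}=T_i/\Lambda_i$, with character groups $M_i$. Then $\pi$ lifts to an isogeny of tori $\tilde\pi:T_1\to T_2$.

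(i) The first claim is clear. If $\lambda_{X_1}=\pi^*\lambda_{X_2}$, then $\chi_m=\chi_{\tilde\pi(m)}\circ\tilde\pi$ for $m\in\Lambda_1$, so $\langle m,n\rangle=\langle\tilde\pi(m),\tilde\pi(n)\rangle$.

(ii) The map $\tilde\pi$ is surjective on $\Omega$-points, and $(\ker\pi)(\Omega)=\tilde\pi^{-1}(\Lambda_2)/\Lambda_1$.

(iii) The hypothesis says that the preimage $\Lambda^+\subset T_1(\Omega)$ of $\ker\pi$ is a lattice. As $X_2^{\mathrm{an}}=T_1/\Lambda^+$, the map $\tilde\pi$ is an isomorphism, and hence so is $M_2\to M_1$. By Theorem~\ref{mumford}(ii), this is the map induced by $\pi^\vee$ on period lattices.
\end{proof}

\subsection{The lattices of $J$ and $A$}
We identify $V=\R^d/\R\one$ with the hyperplane $\sum n_i=0$ in $\R^d$ by orthogonal projection. On this hyperplane the form \eqref{form} equals $d\,v(\gamma)\sum_i m_in_i$.

\begin{lem}\label{banana}
Under the hypotheses of Theorem~\ref{lattice}, the curve $C$ is smooth and $J$ has totally toric reduction. There is an isometry from $V(J)$ to $V$, with the form \eqref{form}, under which
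$$L(J)=\Big\{n\in\Z^d:\ \sum n_i=0\Big\},\qquad \trop(P)=\pm e_1 .$$
In particular, $\trop(P)$ has order $d$.
\end{lem}

\begin{proof}
The two charts of $C$ define a proper flat model over the valuation ring of $\Omega$. Its special fibre is $w(w-\overline F(x))=0$, where $\overline F$ is the reduction of $F$. This consists of two copies of $\mathbb P^1$ meeting at the $d$ roots of $\overline F$. The points $\infty_+$ and $\infty_-$ reduce to smooth points on different components, as $v(a)=0$.

Since $\overline F$ is separable, $w$ and $w'=F(x)-w$ are \'etale coordinates on the $(x,w)$-plane near each point of intersection. In these coordinates the equation is $ww'=a^2\gamma^d$. Hence $C$ is smooth and the model is semistable. Its dual graph has two vertices joined by $d$ edges, each of length $d\,v(\gamma)$.

Orient all edges in the same direction and call them $e_1,\dots,e_d$. A chain $\sum n_ie_i$ is a cycle if and only if $\sum n_i=0$, and $e_1$ is a path between the two vertices. The description of $L(J)$ and $\trop(P)$ now follows from Theorem~\ref{graph}. Finally, the sum of the coordinates gives an isomorphism $\Z^d/(L(J)+\Z\one)\to\Z/d\Z$, which sends $e_1$ to $1$.
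\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
By Lemma~\ref{banana}, $C$ is smooth, so Theorem~\ref{construction} applies. The varieties $B$ and $A$ have totally toric reduction, being isogenous to $J$. Since $\phi^*\lambda_J=\psi^*\lambda_A$, Lemma~\ref{isogeny}(i) identifies $V(J)$, $V(B)$ and $V(A)$ isometrically with $V$.

Both $P$ and $\trop(P)$ have order $d$, so Lemma~\ref{isogeny}(iii) applies to $J\to J/\langle P\rangle$. Its dual is $\phi$, and therefore $L(B)=L(J)$. As $\phi(Q)=P$, it follows that $\trop(Q)=\pm e_1$ in $V/L(B)$. Lemma~\ref{isogeny}(ii), applied to $\psi$, now gives
\[
L(A)=L(J)+\Z e_1=\Z^d/\Z\one .\qedhere
\]
\end{proof}

\section{Smoothness}\label{section_smooth}

We now read off the smoothness of the theta divisor from the period lattice. In this section $L=\Z^d/\Z\one$ and $V=\R^d/\R\one$, with the inner product \eqref{form} for some $v(\gamma)>0$.

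\subsection{Nearest lattice points}
The next lemma is the part of the classical description of the Delaunay cells of $\mathsf A_g^*$ that we need (cf.\ \cite{CS}).

\begin{lem}\label{nearest}
Let $y\in V$, and let $m_0\in L$ be at minimal distance from $y$. Then the set of all points of $L$ at minimal distance from $y$ is
$$\{m_0+\one_{S_0},\ \dots,\ m_0+\one_{S_r}\}$$
for some chain of subsets $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_r\subsetneq\{1,\dots,d\}$.
\end{lem}

\begin{proof}
Let $m$ and $m'$ be nearest points, and represent $m'-m$ by $n\in\Z^d$ with $\min_i n_i=0$. We claim that $\max_i n_i\leq 1$.

If not, write $n=s+s'$ with $s_i=\min(n_i,1)$ and $s'_i=\max(n_i-1,0)$. Both $s_i$ and $s_i'$ are non-decreasing functions of $n_i$, so $(s_i-s_j)(s'_i-s'_j)\geq 0$ for all $i,j$. The inequality is strict when $n_i=0$ and $n_j\geq 2$. Hence $\langle s,s'\rangle>0$. But
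$$|m+s-y|^2+|m+s'-y|^2=|m-y|^2+|m'-y|^2-2\langle s,s'\rangle,$$
so one of $m+s$ and $m+s'$ is nearer to $y$ than $m$ is. This contradiction proves the claim.

By the claim, every nearest point has the form $m_0+\one_S$ with $S\subsetneq\{1,\dots,d\}$. If two of these sets $S,S'$ were not nested, then $\one_S-\one_{S'}$ would have both $1$ and $-1$ among its coordinates, again contradicting the claim.
\end{proof}

\subsection{The theta function}

\begin{prop}\label{theta}
Let $X/\Omega$ be a principally polarised abelian variety with totally toric reduction, whose period lattice is isometric to $L$. Then $X$ has a smooth theta divisor.
\end{prop}

\begin{proof}
We use the notation of Theorem~\ref{mumford} and identify $\Lambda$ with $L$. The map $T\to X^{\mathrm{an}}$ is a local isomorphism. So it suffices to show that at every $z\in T(\Omega)$ with $\theta(z)=0$, some derivative of $\theta$ is non-zero.

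Put $y=-\trop(z)$. Then
$$v\big(c_m\chi_m(z)\big)=\tfrac12\langle m,m\rangle-\langle m,y\rangle=\tfrac12|m-y|^2-\tfrac12|y|^2 .$$
The terms of $\theta(z)$ of least valuation are thus indexed by the points $m_0+\one_{S_k}$ of Lemma~\ref{nearest}. There are at least two of them because $\theta(z)=0$, so $r\geq 1$.

Choose $i\in S_r\setminus S_{r-1}$ and $j\notin S_r$, and define $\nu:L\to\Z$ by $\nu(n)=n_i-n_j$. Then $\nu(\one_{S_r})=1$ and $\nu(\one_{S_k})=0$ for $k<r$. Since $m\mapsto\chi_m$ is an isomorphism $L\to M$, there is an invariant vector field $\partial$ on $T$ with $\partial\chi_m=\nu(m)\chi_m$. We find that
$$(\partial\theta)(z)=(\partial\theta)(z)-\nu(m_0)\theta(z)=\sum_{m\in L}\nu(m-m_0)\,c_m\chi_m(z).$$
In this sum, the term with $m=m_0+\one_{S_r}$ has coefficient $1$, and the terms of the other nearest points vanish. All remaining terms have strictly larger valuation. Hence $(\partial\theta)(z)\neq 0$.
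\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Extend $v$ to $\Kb$ and let $\Omega$ be the completion. The construction of $A(F,\gamma)$ commutes with extension of the ground field, so the result follows from Theorem~\ref{lattice} and Proposition~\ref{theta}.
\end{proof}

\subsection{Other fields and families}

\begin{proof}[Proof of Corollary~\ref{families}]
(i) Theorem~\ref{smooth} gives an example over $\Q$. It also gives one over $\F_p(\gamma)$ for every prime $p$: take $\gamma$ to be an indeterminate, $v$ the $\gamma$-adic valuation and $F\in\F_p[x]$ irreducible of degree $d$.

The example over $\Q$ reduces to an example over $\F_p$ for all but finitely many $p$. For each remaining $p$, the example over $\F_p(\gamma)$ spreads out, with smooth theta divisors, over a non-empty open subset of the affine line. This subset has a point over $\F_{p^n}$ for all large $n$. We obtain examples over all but finitely many finite fields. Every infinite field contains $\Q$, or some $\F_p(\gamma)$, or arbitrarily large finite fields.

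(ii) Let $Y\cong\mathbb A^d\times\Gm$ be the variety over $\Q$ of pairs $(F,\gamma)$ with $F$ monic of degree $d$. Theorem~\ref{smooth} applies to its generic point, with the $\gamma$-adic valuation. So $C$, $B$, $A$, $\phi$, $\psi$ and the polarisations spread out over a non-empty open set $U\subseteq Y$, and we get a morphism $U\to\Ag\setminus N_0$.

It remains to find the dimension of the image. We work over $\Qb$. The polarised varieties $A$ and $J$ determine each other up to finitely many choices, because $\phi$ and $\psi$ have degree $d$ and $\phi^*\lambda_J=\psi^*\lambda_A$. By Torelli's theorem $J$ determines $C$. Given $C$, with hyperelliptic involution $\iota$, there are finitely many choices for $\infty_+$, since the non-constant map $R\mapsto[R-\iota R]$ sends $\infty_+$ to $J[d]$. Given $\infty_+$, the function $x$ may be changed by an arbitrary affine substitution, and by nothing else. A choice of $x$ determines $w$, by Lemma~\ref{order} and \eqref{expansion}, and hence determines $F$ and $\gamma^d$. The image therefore has dimension $\dim Y-2=g$.
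\end{proof}

\section{Endomorphisms}\label{section_end}

In this section $f\in\Z[x]$ is squarefree of degree $2g+2$, and $J$ is the Jacobian of $y^2=f(x)$. We use transvections in inertia groups, as in \cite{Hall} and \cite{AD}, to rule out extra endomorphisms of $J$.

Recall that $J[2]$ is the group of sets of roots of $f$ of even size, modulo complements. The Weil pairing of two such sets is the parity of the size of their intersection. We fix an isomorphism $\Z_2(1)\cong\Z_2$ and write $(\ ,\ )$ for the Weil pairing on the Tate module $T_2J$.

\begin{dfn}
Let $p$ be an odd prime. We say that $f$ is \emph{nodal} at $p$ if its reduction, viewed as a binary form of degree $2g+2$, has one double root and $2g$ simple roots in $\mathbb P^1(\overline\F_p)$. A \emph{vanishing pair} is a pair of roots of $f$ that have the same reduction at some place of $\Qb$ above such a prime.
\end{dfn}

The set of vanishing pairs is stable under $\Gal(\Qb/\Q)$.

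\begin{lem}\label{transvection}
Let $\{r,s\}$ be a vanishing pair. Then there are $\delta\in T_2J$ with image $\{r,s\}$ in $J[2]$, a non-zero $k\in\Q_2$, and $\sigma\in\Gal(\Qb/\Q)$, such that
$$\sigma(\xi)=\xi+k\,(\xi,\delta)\,\delta\qquad\text{for all }\xi\in T_2J .$$
\end{lem}

\begin{proof}
Work at a place where $r$ and $s$ have the same reduction. The special fibre $\overline C$ of the model $y^2=f(x)$ is irreducible with one node. So $J$ is semistable of toric dimension $1$, and the torus is the kernel of the map from $\Pic^0(\overline C)$ to the Jacobian of the normalisation of $\overline C$. Its Tate module is a direct summand $\Z_2\delta$ of $T_2J$.

By \cite[\S\S2--3]{SGA}, the inertia group acts non-trivially on $T_2J$ and trivially on $T_2J/\Z_2\delta$. It preserves the Weil pairing, as the residue characteristic is odd. Any element $\sigma$ of inertia that acts non-trivially therefore has the stated form.

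The point $\{r,s\}\in J[2]$ is represented by the divisor $\sum_{r'\neq r,s}(r',0)-gH$, where $r'$ runs over the other roots of $f$, and $H$ is a fibre of $x$ whose reduction avoids the node. This divisor reduces into the smooth locus of $\overline C$. It becomes principal on the normalisation, which is the double cover of $\mathbb P^1$ branched at the reductions of the $2g$ roots $r'$. So $\{r,s\}$ is the point of order $2$ of the torus, that is, the image of $\delta$.
\end{proof}

\begin{prop}\label{endomorphisms}
Suppose that the graph whose vertices are the roots of $f$, and whose edges are the vanishing pairs, is connected. Then $\End(J_{\Qb})=\Z$.
\end{prop}

\begin{proof}
For each vanishing pair choose $\delta$ and $\sigma$ as in Lemma~\ref{transvection}, and put $N_\delta(\xi)=(\xi,\delta)\delta$. Let $\alpha\in\End(J_{\Qb})$. It is defined over a number field, so it commutes with $\sigma^n=1+nkN_\delta$ for some $n\geq1$, and hence with $N_\delta$. In particular $\alpha\delta=c_\delta\delta$ for some $c_\delta\in\Q_2$.

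If the pairs of $\delta$ and $\delta'$ have exactly one root in common, then $(\delta',\delta)$ is odd. The identity $\alpha N_\delta\delta'=N_\delta\alpha\delta'$ then gives $c_\delta=c_{\delta'}$. As the graph is connected, all the $c_\delta$ are equal. Connectedness also implies that the vanishing pairs generate $J[2]$, so the vectors $\delta$ generate $T_2J$. Thus every endomorphism acts on $T_2J$ as a scalar. Since $\End(J_{\Qb})\otimes\Z_2$ acts faithfully on $T_2J$, the result follows.
\end{proof}

\section{Congruence conditions}\label{section_congruence}

We now impose the condition of Theorem~\ref{smooth} at the prime $2$, and that of Proposition~\ref{endomorphisms} at three odd primes. We will also need the following result.

\begin{thm}[Hall \cite{Hall}]\label{hall}
Let $A/\Q$ be a principally polarised abelian variety of dimension $g$ with $\End(A_{\Qb})=\Z$. Suppose that $A$ has semistable reduction of toric dimension $1$ at some prime. Then $\Gal(\Q(A[\ell])/\Q)\cong\GSp_{2g}(\F_\ell)$ for all but finitely many primes $\ell$.
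\end{thm}

\begin{thm}\label{congruence}
Let $p_1,p_2,p_3$ be distinct odd primes with $p_1,p_2\nmid d$ and $p_3\nmid g$. Let $b$ be an integer such that
\begin{itemize}
\item $b$ is odd and divisible by $p_3$;
\item $b-2^{d+1}$ is divisible by $p_1$ but not by $p_1^2$;
\item $b+2^{d+1}$ is divisible by $p_2$ but not by $p_2^2$.
\end{itemize}
Let $F\in\Z[x]$ be any polynomial with leading term $p_3^dx^d$ such that
$$F\equiv p_3^d\,x^d+p_1p_2\,x^{d-1}+b \pmod{2p_1^2p_2^2p_3},$$
and let $A=A(F,4/p_3^2)$. Then $A$ has a smooth theta divisor, $\End(A_{\Qb})=\Z$, and $\Gal(\Q(A[\ell])/\Q)\cong\GSp_{2g}(\F_\ell)$ for all but finitely many $\ell$. Moreover, $A$ has semistable reduction of toric dimension $1$ at $p_3$.
\end{thm}

\begin{proof}
\underline{The prime $2$}. Modulo $2$ we have $F\equiv x^d+x^{d-1}+1$. The derivative of this polynomial is a non-zero monomial, so it is separable. As $\gamma=4/p_3^2$ has positive $2$-adic valuation, Theorem~\ref{smooth} shows that $C$ and the theta divisor of $A$ are smooth.

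Here $a^2\gamma^d=4^d$, so the substitution $y=2w-F$ puts $C$ in the form
$$y^2=f(x)=f_1(x)f_2(x),\qquad f_1=F-2^{d+1},\quad f_2=F+2^{d+1}.$$

\underline{The prime $p_3$}. Modulo $p_3$ we have $f\equiv (p_1p_2)^2x^{2g}-4^{d+1}$, which is separable of degree $2g$. So $f$ is nodal at $p_3$, with its double root at infinity. Each of $f_1$ and $f_2$ has degree $d-1$ modulo $p_3$, and so has exactly one root that reduces to infinity at a given place above $p_3$. This gives a vanishing pair $\{r_1,r_2\}$ with $f_1(r_1)=f_2(r_2)=0$.

\underline{The primes $p_1$ and $p_2$}. The polynomial $f_1$ is Eisenstein at $p_1$, while $f_2\equiv p_3^dx^d+2^{d+2}$ is separable of degree $d$ modulo $p_1$. So an inertia group at $p_1$ acts transitively on the roots of $f_1$ and fixes those of $f_2$. In the same way, an inertia group at $p_2$ acts transitively on the roots of $f_2$ and fixes those of $f_1$.

It follows that every root of $f_1$ forms a vanishing pair with every root of $f_2$. By Proposition~\ref{endomorphisms}, $\End(J_{\Qb})=\Z$. Since $A$ is isogenous to $J$ over $\Q$, we also have $\End(A_{\Qb})=\Z$, and $A$ is semistable of toric dimension $1$ at $p_3$. Theorem~\ref{hall} completes the proof.
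\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For any $p_1,p_2,p_3$ as in Theorem~\ref{congruence}, the Chinese Remainder Theorem provides a suitable $b$. The resulting variety $A$ satisfies (1), (2) and (3), and does not have potentially good reduction at $p_3$. The set of primes at which an abelian variety over $\Q$ does not have potentially good reduction is finite, and depends only on its isogeny class over $\Qb$. Letting $p_3$ vary, we therefore obtain infinitely many such classes.
\end{proof}

\begin{rmk}\label{exceptional}
The subgroups $\ker\phi\cong\mu_d$ and $\langle Q\rangle$ of $B$ intersect trivially, so $A(F,\gamma)$ always contains a copy of $\mu_d$. For our examples the exceptional primes in Theorem~\ref{main}(3) thus include the divisors of $g+1$. We do not know whether, for large $g$, an abelian variety over $\Q$ with smooth theta divisor can have a surjective mod~$\ell$ representation for every odd $\ell$.
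\end{rmk}

\section{An example}\label{section_example}

We carry out the construction for $g=7$, the first dimension in which $\Ag$ is known to be of general type. Here $d=8$ and $2^{d+1}=512$. Take
$$p_1=5,\qquad p_2=7,\qquad p_3=3,\qquad b=-183 .$$
The hypotheses of Theorem~\ref{congruence} hold, since
$$b=-3\cdot 61,\qquad b-512=-5\cdot139,\qquad b+512=7\cdot 47 .$$
So we may take $F=6561x^8+35x^7-183$ and $\gamma=4/9$. The curve is $w^2-F(x)w+65536=0$, or equivalently
$$C:\quad y^2=(6561x^8+35x^7-695)(6561x^8+35x^7+329).$$
The point $Q\in B(\Q)$ has order $8$, and is the class of the divisor
$$\infty_+-\infty_-+\dv\left(\frac{w+2916\,x^6}{6561\,x^7}\right).$$
The $2$-adic period lattice of $\Jac(C)$ is the root lattice $\mathsf A_7$, with its form multiplied by $16$. By Theorem~\ref{lattice}, the $2$-adic period lattice of $A=B/\langle Q\rangle$ has a basis $e_1,\dots,e_7$ with
$$\langle e_i,e_i\rangle=14,\qquad \langle e_i,e_j\rangle=-2\quad(i\neq j).$$
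By Theorem~\ref{congruence}, $A$ is a principally polarised abelian sevenfold over $\Q$ with smooth theta divisor. It has $\End(A_{\Qb})=\Z$, and
$$\Gal(\Q(A[\ell])/\Q)\cong\GSp_{14}(\F_\ell)$$
for all but finitely many primes $\ell$. These properties persist if we add to $F$ any polynomial of degree at most $7$ whose coefficients are divisible by $2\cdot5^2\cdot7^2\cdot3=7350$.

\begin{thebibliography}{99}

\bibitem{AvM} M. Adler and P. van Moerbeke, \emph{The Toda lattice, Dynkin diagrams, singularities and Abelian varieties}, Invent. Math. \textbf{103} (1991), 223--278.

\bibitem{AN} V. Alexeev and I. Nakamura, \emph{On Mumford's construction of degenerating abelian varieties}, Tohoku Math. J. \textbf{51} (1999), 399--420.

\bibitem{AM} A. Andreotti and A. L. Mayer, \emph{On period relations for abelian integrals on algebraic curves}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{21} (1967), 189--238.

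\bibitem{AD} S. Anni and V. Dokchitser, \emph{Constructing hyperelliptic curves with surjective Galois representations}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1477--1500.

\bibitem{BR} M. Baker and J. Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. (2015), 7436--7472.

\bibitem{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991), 653--698.

\bibitem{CM} S. Casalaina-Martin, \emph{Singularities of theta divisors in algebraic geometry}, in Curves and abelian varieties, Contemp. Math. \textbf{465}, Amer. Math. Soc., 2008, 25--43.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A \textbf{436} (1992), 55--68.

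\bibitem{Freitag} E. Freitag, \emph{Siegelsche Modulfunktionen}, Grundlehren Math. Wiss. \textbf{254}, Springer, 1983.

\bibitem{FvdP} J. Fresnel and M. van der Put, \emph{Rigid analytic geometry and its applications}, Progr. Math. \textbf{218}, Birkh\"auser, 2004.

\bibitem{SGA} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA~7~I, Expos\'e~IX, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem{Hall} C. Hall, \emph{An open-image theorem for a general class of abelian varieties}, with an appendix by E. Kowalski, Bull. Lond. Math. Soc. \textbf{43} (2011), 703--711.

\bibitem{LS} D. Loughran and G. Sankaran, \emph{Rationality and arithmetic of the moduli of abelian varieties}, Moduli \textbf{2} (2025), e2.

\bibitem{MD} Yu. Manin and V. Drinfeld, \emph{Periods of $p$-adic Schottky groups}, J. Reine Angew. Math. \textbf{262/263} (1973), 239--247.

\bibitem{MZ} D. Masser and U. Zannier, \emph{Abelian varieties isogenous to no Jacobian}, Ann. of Math. \textbf{191} (2020), 635--674.

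\bibitem{MumAV} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{MumD} D. Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. \textbf{24} (1972), 239--272.

\bibitem{MumK} D. Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, in Algebraic geometry: open problems, Lecture Notes in Math. \textbf{997}, Springer, 1983, 348--375.

\bibitem{Serre} J.-P. Serre, \emph{Algebraic groups and class fields}, Grad. Texts in Math. \textbf{117}, Springer, 1988.

\bibitem{Tai} Y.-S. Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. \textbf{68} (1982), 425--439.

\end{thebibliography}

\end{document}
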